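# Longest Common Circular Factor in $n\log^{1/4+o(1)} n$ Time and Linear Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Longest Common Circular Factor problem asks for a longest factor of one string that has a cyclic shift occurring in another. The best previous algorithm takes $O(n\log^4 n)$ time and $O(n\log^2 n)$ space. We give a deterministic algorithm that takes $n\log^{1/4}n\,(\log\log n)^{O(1)}$ time and $O(n)$ space.

## 1. Introduction

Given strings $S$ and $T$ of length at most $n$, the Longest Common Circular Factor (LCCF) problem asks for strings $U,V$ of maximum total length such that $UV$ occurs in $S$ and $VU$ occurs in $T$.

Alzamel, Crochemore, Iliopoulos, Kociumaka, Radoszewski, Rytter, Straszyński, Waleń and Zuba [1] introduced the problem. Their preprint solves it in $O(n\log^5 n)$ time and their CPM 2019 version in $O(n\log^4 n)$ time, both in $O(n\log^2 n)$ space. I know of no later improvement.

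We use the standard word RAM with $\Theta(\log n)$-bit words and a polynomially bounded integer alphabet. The notation $O^*(\cdot)$ hides a factor $(\log\log n)^{O(1)}$.

**Theorem 1.** *LCCF can be solved deterministically in $O^*(n\log^{1/4}n)$ time and $O(n)$ words of space.*

In particular, LCCF takes $o(n\sqrt{\log n})$ time. The question of [1] whether linear time is possible remains open. The algorithm uses AKS sorting networks, so its constants are large.

**Outline.** Section 3 reduces LCCF to a *splicing problem* with about $n/h$ items at each length scale $h$. Section 4 solves that problem in polylogarithmic time per item, which handles all large scales. Section 5 solves a special class of instances, called *injective*, in $O^*(\sqrt{\log n})$ time per item. Section 6 shows that, for a parameter $s$, it suffices to enumerate $O^*(ns)$ candidates and to solve injective instances with $O^*(n/s)$ items in total. Taking $s\approx\log^{1/4}n$ balances the two costs.

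**Borrowed ideas.** Anchoring $U$ and $V$ by synchronizing positions and Lyndon roots comes from [1]. Working with pairs of left and right contexts of anchors is standard for longest common substrings [7]. Deterministic coin tossing on strings goes back to [14, 15]. Shrinking subproblems to size $2^{\sqrt{\log n}}$ before using word parallelism follows Chan and Pătraşcu [6]. The halving in Lemma 11 is modelled on van Emde Boas trees [10], and bit-slicing is a standard technique [5].

## 2. Tools

Let $W=S\#T$, where $\#$ is a new letter, and redefine $n=|W|$. We assume that $n$ exceeds a suitable constant. Positions start at 0, and $W[a..b)$ denotes a fragment.

We use the Fine–Wilf lemma [12]: a string with periods $p,q$ and length at least $p+q$ has period $\gcd(p,q)$. It implies that if a string has shortest period $\pi$, then so does each of its fragments of length at least $2\pi$.

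The following results are deterministic. Items (A)–(C) need $O(n)$ preprocessing time.

**(A)** [4, 11] The lexicographic ranks of all suffixes and reversed prefixes of $W$ are available. Longest common prefix and suffix queries take $O(1)$ time. A longest common factor of $S$ and $T$ is available; let $\ell$ be its length.

Radix sort orders $m$ keys of $O(\log n)$ bits in $O(m+\sqrt n)$ time. In the same time we can *name* $m$ fragments, so that names are equal exactly when the strings are equal: sort by length and suffix rank, and compare neighbours.

**(B)** [3, 9, 13] In $O(1)$ time we can test whether the shortest period $\pi$ of a fragment is at most half its length. If it is, we obtain $\pi$, the maximal extension of the fragment with period $\pi$ (its *run*), and a position in the run where the least rotation of the period starts. All integers congruent to that position modulo $\pi$ are called *root positions* of the run.

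If such a string occurs at $x$ and at $x'$, then translation by $x'-x$ maps the root positions of the first run to those of the second. No run contains $\#$.

**(C)** [13] Given $1\le\tau\le n/2$, in $O(n/\tau)$ time we can build a *synchronizing set* $\mathrm{Sync}\subseteq[0,n-2\tau]$ of size $O(n/\tau)$, a notion due to Kempa and Kociumaka. It has these properties:

- Whether $p\in\mathrm{Sync}$ depends only on the string $W[p..p+2\tau)$.
- For $p\in\mathrm{Sync}$, that string has no period at most $\tau/3$.
- If $0\le p\le n-3\tau+1$ and $[p,p+\tau)\cap\mathrm{Sync}=\emptyset$, then $W[p..p+3\tau-1)$ has a period at most $\tau/3$.

**(D)** [8] In disjoint oriented paths properly coloured with at most $n$ colours, a maximal independent set can be found in $O(\log^* n)$ time per vertex. Membership of a vertex depends only on the coloured subpath within $R=O(\log^*n)$ edges of it. We put $\lambda=R+3$.

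**(E)** [2] A sorting network for $N$ inputs with $O(N\log N)$ comparators can be built in $N^{O(1)}$ time.

## 3. Reduction to the splicing problem

An instance of the **splicing problem** consists of a parameter $d\ge2$ and $m$ items, each red or blue. An item $z$ has

- a *class*, given as an integer;
- a fragment $X_z$ of $W$ of length at most $d$;
- a suffix $P_z$ of $W$ and a prefix $Q_z$ of $W$.

The item $z$ *generates* every string $xy$ where $x$ is a prefix of $P_z$ and $y$ is a suffix of $Q_z$. A red item $r$ and a blue item $b$ *match* if they have the same class, $b$ generates $X_r$, and $r$ generates $X_b$. The task is to find a match of maximum *value* $|X_r|+|X_b|$, if there is one.

**Theorem 2.** *For $m,d=O(n)$, the splicing problem can be solved*

*(a) in $O((m+\sqrt n)\log^{12}n)$ time and $O(n)$ space;*

*(b) if $d\le\log^{O(1)}n$, in $O^*(md\log^{1/4}n)+O(n^{2/3})$ time and $O(md+n)$ space.*

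Sections 4–6 prove Theorem 2. This section derives Theorem 1 from it.

A *solution* is a tuple $(i,j,u,v)$ with
$$U=W[i-u..i)=W[j..j+u),\qquad V=W[i..i+v)=W[j-v..j),$$
where $W[i-u..i+v)$ lies in $S$ and $W[j-v..j+u)$ lies in $T$. Its *length* is $u+v$ and its *factors* are $U$ and $V$. Always $u,v\le\ell$.

Let $\mathrm{OPT}$ be the maximum length. By (A) we already have a solution of length $\ell$, so the analysis assumes $\mathrm{OPT}>\ell$.

### 3.1 Aligned solutions

Fix a power of two $h\le n$. A solution is *at scale $h$* if $u+v>\ell$ and $h\le\min(u,v)<16h$. In that case
$$u,v\in[h,16h)\cup(\ell-16h,\ell].\tag{1}$$

The multiples of $h$ in $[0,n+h]$ are *grid points*. Write $\lceil x\rceil_h$ for the least grid point that is at least $x$. A *guide* $\Gamma$ assigns to each grid point a set of $O(\lambda)$ residues modulo $h$.

Consider a factor of a solution whose two occurrences start at $x$ and $x'$. It is *aligned* by $\Gamma$ if
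$$\gamma'-\gamma\equiv x'-x\pmod h\quad\text{for some }\gamma\in\Gamma(\lceil x\rceil_h),\ \gamma'\in\Gamma(\lceil x'\rceil_h).$$

**Lemma 3.** *Given a guide, we can find a solution at least as long as every scale-$h$ solution with both factors aligned. This requires building and solving, one at a time, $O(\lambda^4)$ splicing instances with $m=O(n/h)$ and $d=2h$.*

*Proof.* Call $p$ an *anchor* if $p\bmod h\in\Gamma(y)$ for some grid point $y$ with $|p-y|<h$. Any $h$ consecutive positions contain $O(\lambda)$ anchors.

Take each of the $O(1)$ pairs $(a,a')$ of nonnegative multiples of $h$ in $[0,16h)\cup(\ell-18h,\ell]$. Below, $C$ and $C'$ are fragments of lengths $a$ and $a'$ that start at anchors, and $X$ is a fragment with $|X|<2h$.

Create a red item for each fragment $CXC'$ of $S$, and a blue item for each fragment $C'XC$ of $T$. The class is the name of the pair of strings $(C,C')$. The strings $Q$ and $P$ are the parts of $W$ before and after the whole fragment. There are $O(\lambda^2n/h)$ items.

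Suppose $r$ and $b$ match, with $X_r=xy$ generated by $b$ and $X_b=x'y'$ generated by $r$. Put $U=y'Cx$ and $V=yC'x'$. Then $UV$ occurs around $r$ and $VU$ occurs around $b$. Neither contains $\#$, so we obtain a solution of length $a+a'+|X_r|+|X_b|$.

Conversely, take a scale-$h$ solution with both factors aligned. For each factor there is an offset in $[0,h)$ at which both occurrences have an anchor. Starting at that offset, take the longest piece of the factor whose length is a multiple of $h$. Call these pieces $C$ (in $U$) and $C'$ (in $V$). Fewer than $h$ letters of the factor remain on either side of each piece. By (1), their lengths form one of our pairs $(a,a')$. The resulting two items match and give a solution of length $u+v$.

Finally, split the items of each colour into $O(\lambda^2)$ batches of size $O(n/h)$, generated on demand. Solve one instance for each pair of batches. ∎

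### 3.2 A guide that aligns at least one factor

**Lemma 4.** *If $h\ge3\lambda$, then in $\lambda^{O(1)}(n/h)\log h+O(\sqrt n)$ time we can compute a set of positions, called marks, with these properties.*

1. *Any $h$ consecutive positions contain $O(\lambda)$ marks.*
2. *For $h\le p\le n-h$, whether $p$ is a mark depends only on the string $W[p-h..p+h)$.*
3. *If $0\le p$, $p+3h\le p'\le n-h$, and $[p,p']$ contains no mark, then $W[p+h..p')$ has a period at most $h/2$.*

*Proof.* Let $\tau=\lfloor h/\lambda\rfloor$ and let $M_0$ be the set from (C). Colour each $p\in M_0$ by the name of $W[p..p+2\tau)$. Two positions at distance at most $\tau/3$ have different colours, since otherwise that string would have a period at most $\tau/3$.

For $t=1,\dots,\lfloor\log_2(\tau/3)\rfloor$, join the elements of $M_{t-1}$ that are at distance less than $2^t$. By induction, elements of $M_{t-1}$ are at least $2^{t-1}$ apart, so this gives disjoint, properly coloured paths. Let $M_t$ be the maximal independent set from (D). The last set is the set of marks.

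Marks are more than $\tau/6$ apart, which gives property 1. Membership depends on a context of radius at most $2\tau+(R+1)\sum_t2^t\le\lambda\tau\le h$, which gives property 2.

Every element of $M_0$ is within $\sum_t2^t\le\tau$ of a mark. Under the hypothesis of property 3, $M_0$ therefore avoids $[p+\tau,p'-\tau]$. By (C), every fragment of length $3\tau-1$ starting in $[p+\tau,p'-2\tau]$ has shortest period at most $\tau/3$. Consecutive such fragments overlap in $3\tau-2$ letters, so these shortest periods are all equal. The union of the fragments has this period and contains $W[p+h..p')$. ∎

For $h\ge 3\lambda$ and a grid point $y$, let $\mathrm{run}(y)$ be the run of $W[y+2h..y+3h)$, provided this fragment exists and has a period at most $h/2$. Let $\Gamma_0(y)$ consist of the residues of

- the marks in $[y,y+h]$ and the first mark after $y+h$;
- if $\mathrm{run}(y)=W[a..b)$ exists and has shortest period $\pi$: the positions $a$ and $b$, and its root positions in $[a,a+3\pi)\cup(b-3\pi,b]$.

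Among optimal solutions, fix one that minimizes $\mu=\min(u,v)$ and, subject to that, minimizes $i+j$. Call it the *extremal solution*. Let $h^*$ be the largest power of two with $8h^*\le\mu$, or $h^*=1$ if $\mu<8$. The extremal solution is at scale $h^*$.

Call a factor *periodic* if it has a period at most $h/2$.

**Lemma 5.** *Let $h=h^*\ge3\lambda$. In the extremal solution, $\Gamma_0$ aligns every nonperiodic factor, and it aligns at least one factor.*

*Proof.* **Nonperiodic factors.** Let $Z$ be a nonperiodic factor, of length $z\ge8h$, occurring at $x$ and $x'$.

Suppose $[x+h,x+z-h]$ contains a mark. By Lemma 4(2), the first mark at or after $x+h$ and the first mark at or after $x'+h$ differ by $x'-x$. Their residues belong to $\Gamma_0(\lceil x\rceil_h)$ and $\Gamma_0(\lceil x'\rceil_h)$, so $Z$ is aligned.

Otherwise, Lemma 4(3) shows that $Z[2h..z-h)$ has a period at most $h/2$. Its two occurrences extend to $\mathrm{run}(\lceil x\rceil_h)$ and $\mathrm{run}(\lceil x'\rceil_h)$. Since $Z$ is nonperiodic, the period breaks inside $Z$ on at least one side. The endpoints of the two runs on that side differ by $x'-x$, so $Z$ is aligned.

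**Two periodic factors.** It remains to treat the case where $U$ and $V$ have shortest periods $\pi_U,\pi_V\le h/2$. An occurrence of either factor starting at $x$ then lies in $\mathrm{run}(\lceil x\rceil_h)$. Its *left slack* and *right slack* are the numbers of letters by which this run extends beyond it. We make two observations.

(i) *A factor with shortest period $\pi$ is aligned if both its left slacks, or both its right slacks, are less than $2\pi$.* For left slacks, take the first root position at or after the start of each occurrence. These two positions differ by $x'-x$, and each is less than $3\pi$ from the start of its run. For right slacks, use the last root position at or before the end of each occurrence.

(ii) *If the runs of $U$ and $V$ in $S$ are different, then the right slack of $U$ and the left slack of $V$ in $S$ are less than $\pi_U+\pi_V$.* Otherwise the runs overlap in at least $\pi_U+\pi_V$ letters. Fine–Wilf then forces equal shortest periods, and maximality forces equal runs. Likewise, if the runs in $T$ are different, the same bound holds for the right slack of $V$ and the left slack of $U$ in $T$.

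There are four cases.

- *The runs differ in both strings.* Take the factor with the larger period $\pi$. By (ii), one of its left slacks and one of its right slacks are less than $2\pi$. Its other two slacks are at the outer ends of $UV$ and $VU$. If both were at least $\pi$, we could lengthen the factor by $\pi$, contradicting optimality. So (i) applies.

- *The runs coincide only in $S$.* Then $\pi_U=\pi_V=\pi$. The left slack of $U$ in $S$ is less than $\pi$, since otherwise $(i-\pi,j,u,v)$ contradicts the minimality of $i+j$. Its left slack in $T$ is less than $2\pi$ by (ii). So $U$ is aligned.

- *The runs coincide only in $T$.* The same argument, with $(i,j-\pi,u,v)$, shows that $V$ is aligned.

- *The runs coincide in both strings.* Then $UV$ and $VU$ both have period $\pi=\pi_U=\pi_V$. Both $(i+\pi,j-\pi,u+\pi,v-\pi)$ and $(i-\pi,j+\pi,u-\pi,v+\pi)$ are therefore optimal solutions. One of them has a smaller $\mu$, so this case cannot occur. ∎

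### 3.3 Aligning the other factor

The length of a solution and the shift between the occurrences of one factor determine the shift of the other factor. We exploit this by guessing a target length $L$.

If $h<3\lambda$, let $\Gamma_L(y)$ contain all residues. Otherwise, call two grid points *related* if their distance is within $17h$ of $0$ or of $\ell$. Start with $\Gamma_L(y)=\Gamma_0(y)$. If $\mathrm{run}(y)$ exists and has shortest period $\pi$, consider every integer $p$ such that
$$|p-y|<3h,\qquad p\equiv\gamma+\varepsilon L\pmod h$$
for some $\varepsilon\in\{-1,0,1\}$ and some $\gamma\in\Gamma_0(\hat y)$ with $\hat y$ related to $y$. Add to $\Gamma_L(y)$ the residues of the root positions of $\mathrm{run}(y)$ within $2\pi$ of $p$.

Each grid point has $O(1)$ related ones. Hence $\Gamma_L$ is a guide, and it can be computed from the marks in $\lambda^{O(1)}n/h$ time.

**Lemma 6.** *Let $h=h^*$ and $\max(\ell,\mathrm{OPT}-h)<L\le\mathrm{OPT}$. Then some scale-$h$ solution of length at least $L$ has both factors aligned by $\Gamma_L$.*

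*Proof.* The extremal solution works if $h<3\lambda$, or if $\Gamma_0$ aligns both its factors. Otherwise, by Lemma 5, one factor $F$ is aligned by $\Gamma_0$ and the other factor $Z$ has shortest period $\pi\le h/2$.

Keep $i$ and $j$ fixed, and shorten $Z$ by whole periods until the solution has length $L+\eta$ with $0\le\eta<\pi$. This removes fewer than $h$ letters and does not move $F$. The result is a scale-$h$ solution with $|Z|\ge7h$.

Let $x,x'$ be the new starting positions of $Z$ in $S$ and $T$, and put $y=\lceil x\rceil_h$ and $y'=\lceil x'\rceil_h$. The two occurrences lie in $\mathrm{run}(y)$ and $\mathrm{run}(y')$.

The shifts between the occurrences of the factors are $\delta_U=j-i+u$ and $\delta_V=j-i-v$. Thus $\delta_Z=\delta_F+\varepsilon(L+\eta)$ for some $\varepsilon=\pm1$. Let $\gamma,\gamma'$ be residues that align $F$. By (1), their grid points are related to $y$ and $y'$ respectively.

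Choose $p\in[y,y+h)$ with $p\equiv\gamma$, and put $p'=p+\delta_Z-\varepsilon\eta$. Then $p'\equiv\gamma'+\varepsilon L$, and
$$|p'-y'|=|(p-x)+(x'-y')-\varepsilon\eta|<3h.$$
Let $\rho\in[p,p+\pi)$ be a root position of $\mathrm{run}(y)$. Then $\rho+\delta_Z$ is a root position of $\mathrm{run}(y')$ within $2\pi$ of $p'$. The residues of $\rho$ and $\rho+\delta_Z$ lie in $\Gamma_L(y)$ and $\Gamma_L(y')$, so $Z$ is aligned. ∎

**Proof of Theorem 1.** Let $\mathrm{Test}(h,L)$ apply Lemma 3 to $\Gamma_L$. It *succeeds* if it returns a solution of length at least $L$. For every power of two $h\le n$ and every $c\in\{0,\dots,15\}$, run a binary search for the largest successful $L$ in $(\ell+ch,\ell+(c+1)h]$. Output the longest solution seen, including the longest common factor.

Every solution found is valid. Since $\mathrm{OPT}\le\ell+\mu<\ell+16h^*$, one of the windows for $h^*$ contains $\mathrm{OPT}$. By Lemma 6, a test in that window succeeds exactly when $L\le\mathrm{OPT}$. So an optimal solution is found.

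The scales $h\le\log^{15}n$ need $O((\log\log n)^2)$ tests in total. Each costs $O^*(n\log^{1/4}n)$ by Theorem 2(b). By Theorem 2(a), the remaining powers of two cost
$$\sum_{h>\log^{15}n}\lambda^{O(1)}(n/h+\sqrt n)\log^{13}n=O(n).$$
Computing the marks for all scales costs $O^*(n)$. Each guide takes $O(n)$ space and each instance has $md=O(n)$, so the space is linear. ∎

## 4. Sketches and a polylogarithmic algorithm

### 4.1 Sketches

Pad a splicing instance to $N\ge2$ items, with $N$ a power of two, using colourless dummy items in fresh classes.

For an item $z$, let $A_z$ be the suffix of $W$ that starts where $X_z$ starts. Let $B_z$ be the prefix of $W$ that ends where $X_z$ ends. With a bar denoting reversal, give $z$ four strings:
$$(\sigma_1,\sigma_2,\sigma_3,\sigma_4)(z)=\begin{cases}(A_z,\overline{B_z},P_z,\overline{Q_z})&\text{if $z$ is red},\\(P_z,\overline{Q_z},A_z,\overline{B_z})&\text{if $z$ is blue}.\end{cases}$$

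For distinct items of the same class, let $g_t(z,z')$ be the length of the longest common prefix of $\sigma_t(z)$ and $\sigma_t(z')$, capped at $d$. For items of different classes, let $g_t(z,z')=-d-1$. Put $g_t(z,z)=d$. Then a red item $r$ and a blue item $b$ match exactly when
$$g_1(r,b)+g_2(r,b)\ge|X_r|\quad\text{and}\quad g_3(r,b)+g_4(r,b)\ge|X_b|.\tag{2}$$

*Order $t$* sorts the items by class and then by $\sigma_t$. The value $g_t(z,z')$ is the minimum of $g_t$ over consecutive pairs between $z$ and $z'$ in this order.

The *sketch* of the instance has one record per item. The record holds the colour, the length $|X_z|$, the rank in each order, and the value of $g_t$ with the predecessor in each order $t$. It has $O(\log(Nd))$ bits. By (A), the sketch can be built in $O(N+\sqrt n)$ time.

### 4.2 Programs

We describe algorithms on sketches so that they run both on the RAM and as Boolean circuits. A *pass* acts on an array of $O(N)$ records of $O(\log(Nd))$ bits and does one of the following:

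- sorts by a key;
- computes prefix sums of a field;
- copies into each record the nearest flagged record to its left, or to its right;
- updates each record by $O(1)$ additions, comparisons, shifts and Boolean operations.

Between passes we may introduce constant arrays, and duplicate, concatenate or cut arrays at fixed positions. A *program* is a sequence of passes that depends only on numerical parameters such as $N$ and $d$, not on the data.

On the RAM, a pass takes $O(N+\sqrt n)$ time. If $N\ge d$, a pass also has a bounded fan-in circuit of size $O(N\log^2N)$, constructible in polynomial time. Sorting uses (E), and the other passes need only $O(N\log N)$ gates.

Programs can answer batches of $O(N)$ queries of three kinds.

*Table lookups* take $O(1)$ passes. Sort entries and queries together by key, copy the answers, and sort back.

*Threshold searches* take $O(\log d)$ passes. Here an array holds integers of absolute value $O(d)$, and a query $(p,\beta)$ asks for the nearest entry smaller than $\beta$ to the left, or right, of position $p$. Shift all numbers to be nonnegative and use the following fact.

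> (∗) We have $x<y$ exactly when, at some bit position, $x$ has 0, $y$ has 1, and all higher bits agree.

For each bit position, sort entries and queries by their higher bits and then by position. Flag the entries whose bit is 0. Each query whose bit is 1 reads the nearest flagged entry with the same higher bits. Keep the best answer over all bit positions.

*Evaluating $g_t(z,z')$* takes $O(\log^2d)$ passes. It is a range minimum, which we find by binary search on its value using threshold searches.

**Lemma 7.** *A program with $O(\log^4N\log^8d)$ passes finds an optimal match from the sketch.*

*Proof.* Try all $(e_1,\dots,e_4)\in\{1,\dots,\log N\}^4$. Cut order $t$ into blocks of $2^{e_t}$ items. Let $a_t(z)$ be the value of $g_t$ between $z$ and the first item of the second half of its block.

If $r$ and $b$ share a block of order $t$, then $g_t(r,b)\ge\min(a_t(r),a_t(b))$, with equality when they lie in different halves. Every pair lies in different halves of a common block, in all four orders, for some tuple $(e_1,\dots,e_4)$. So it suffices to optimize over pairs that share all four blocks and satisfy (2) with each $g_t$ replaced by this minimum.

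Expanding the minima gives eight inequalities. Each can be written as $F(r)<G(b)$, with nonnegative integers $F(r),G(b)=O(d)$. Guess the bit position in (∗) for each inequality, in $O(\log^8d)$ ways.

After the guess, the conditions are a test on $r$ alone, a test on $b$ alone, and equality of two keys. In $O(1)$ passes we find, for each key, the eligible red and blue items with the longest $X$, and then the best such pair. ∎

Running this program on the RAM proves Theorem 2(a).

## 5. Injective instances

An instance is *injective* if no two red items have the same class and the same string $X$. Every subset of an injective instance is injective.

The next lemma shrinks the logarithm of the instance size by a factor of about $k$. The total number of items grows by only a factor $O(k)$.

**Lemma 8.** *Let $q$ be a power of two with $q^k\ge N$. Let $K$ be the least power of two with $K\ge8q(d+1)^2$, and suppose $K\le N$. From the sketch of an injective instance, a program computes the sketches of $4kN/K$ subsets, each padded to $K$ items, such that every match lies in one of them. The program has $k$ independent phases of $O(\log^2d)$ passes each.*

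*Proof.* An *$i$-block* is a set of items with the same value of $\lfloor\mathrm{rank}/q^i\rfloor$, where ranks are taken in order 1 and start at 0. In phase $i\in\{1,\dots,k\}$, list the items by $i$-block, and within each block by order 2.

For a red item $r$, consider the at most two items immediately outside its $(i-1)$-block in order 1. Let $w(r)$ be one that maximizes $g_1(r,\cdot)$. Call $r$ *active* if $w(r)$ exists and $g_1(r,w(r))\ge0$. For active $r$, put
$$\alpha(r)=\min\{g_1(r,w(r)),|X_r|\},\qquad\beta(r)=|X_r|-\alpha(r),$$
$$I(r)=\{z\text{ in the $i$-block of }r:\ g_2(r,z)\ge\beta(r)\}.$$
The set $I(r)$ is an interval of the list and contains $r$. For every other item $z$, put $I(z)=\{z\}$.

*Every match $(r,b)$ has $b\in I(r)$ in some phase.* Take the least $i$ for which $r$ and $b$ share an $i$-block. Since $b$ lies outside the $(i-1)$-block of $r$, we have $0\le g_1(r,b)\le g_1(r,w(r))$. So $r$ is active, and (2) gives $g_2(r,b)\ge\beta(r)$.

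*Each item $z$ lies in $I(r)$ for at most $K/4$ active items $r$.* Such an $r$ has the same class as $z$. Moreover, $X_r$ consists of the first $\alpha(r)$ letters of $\sigma_1(w(r))$, followed by the reversal of the first $\beta(r)$ letters of $\sigma_2(z)$. The $i$-block of $z$ leaves at most $2q$ possibilities for $w(r)$. Hence there are at most $2q(d+1)^2\le K/4$ possibilities for $X_r$. By injectivity, each belongs to at most one $r$.

Cut the list into $4N/K$ chunks of $K/4$ items. For each chunk, output the items $z$ whose interval $I(z)$ meets it. If such an item lies outside the chunk, then it is active and its interval contains the first or last item of the chunk. Each output set therefore has at most $3K/4$ items. By the first claim, every match lies in an output set.

It remains to implement a phase. Evaluate $g_1$ to obtain $\alpha$ and $\beta$. Evaluate $g_2$ between neighbours in the list, and replace it by $-1$ at block boundaries. Threshold searches then give the intervals.

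Prefix sums of the number of chunks met by each interval assign consecutive slots to the at most $3N$ copies of items. One sort and one copying pass fill the slots. Sorting and table lookups group the copies by chunk and pad the groups. Finally, sort each group in the four inherited orders, with dummies last, and evaluate $g_t$ between neighbours. The phase uses $O(\log^2d)$ passes. ∎

**Lemma 9.** *For $N\ge d$, there is a circuit of size $O(N\log^2N\log^{12}d)$ that maps the sketch of an injective instance to its optimal value, or to $-1$ if there is no match. It can be built in $N^{O(1)}$ time.*

*Proof.* Put $\nu=\log N$ and $D=\lceil\log(16(d+1)^2)\rceil$. Let $c(\nu)$ be the circuit size divided by $N$. If $\nu<64D$, Lemma 7 gives $c(\nu)=O(\nu^2D^{12})$.

Otherwise apply Lemma 8 with $k=32$ and $q=2^{\lceil\nu/32\rceil}$. Then
$$\log K\le\nu/32+1+D\le\nu/16.$$
Feed each resulting sketch to a recursively built circuit, and take the maximum of the outputs. These sketches have $128N$ items in total, so
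$$c(\nu)\le O(\nu^2D^2)+128\,c(\log K).$$
Since $128/16^2=1/2$, induction gives $c(\nu)=O(\nu^2D^{12})$. ∎

**Lemma 10.** *If $d\le\log^{O(1)}n$, an injective instance with $m=O(n)$ items can be solved on the RAM in $O^*((m+\sqrt n)\sqrt{\log n})$ time and $O(n)$ space.*

*Proof.* Pad to $N=\Theta(m+\sqrt n)$ items. Run the program of Lemma 8 on the RAM with $k=\lceil\sqrt{\log N}\,\rceil$ and $q=2^k$. This takes $O^*(kN)$ time and produces subinstances of size $K=2^{O(\sqrt{\log n})}$, with $4kN$ items in total.

Build the circuit of Lemma 9 for size $K$, in $n^{o(1)}$ time. Since $\log^2K=O(\log n)$, it has $O^*(K\log n)$ gates.

Let $\omega$ be the largest power of two not exceeding $\log n$. Evaluate the circuit on $\omega$ subinstances at once. Each wire is represented by a word holding one bit per subinstance, so each gate takes $O(1)$ word operations.

A record of a small sketch fits in $\omega$ bits. Preparing the input wires therefore amounts to transposing $K$ bit matrices of size $\omega\times\omega$. Each transposition takes $O(\omega\log\omega)$ operations: swap off-diagonal blocks at each of $\log\omega$ scales, using masks and shifts.

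A batch of $K\omega$ items thus costs $O^*(K\omega)$, and all batches cost $O^*(kN)$. Process the phases one at a time and remember a subinstance of largest value. Recover its optimal match by checking its $K^2=n^{o(1)}$ pairs. ∎

The splicing problem is symmetric in the two colours. Lemma 10 therefore also applies when the injectivity condition holds for the blue items instead.

## 6. General instances: proof of Theorem 2(b)

Let $s=\lceil\log^{1/4}n\rceil$. A *split* of an item $z$ is a pair $(\alpha,\beta)$ of nonnegative integers with $\alpha+\beta\le d$, $\alpha\le|P_z|$ and $\beta\le|Q_z|$. It generates the first $\alpha$ letters of $P_z$ followed by the last $\beta$ letters of $Q_z$.

### 6.1 Checking listed splits

Suppose each item lists $O(d)$ splits. In $O(md+\sqrt n)$ time and space, we can find the best match in which both items use listed splits.

First build a table that maps $(\mathrm{name}(x),\mathrm{name}(y))$ to $\mathrm{name}(X_z)$, for every item $z$ and every factorization $X_z=xy$. It has $O(md)$ entries. Name the two parts of all listed splits together with these fragments. Sorting then tells us, for each listed split, which string $X_z$ it generates, if any.

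A red item $r$ that generates such a string $Y$ emits the triple $(\text{class},X_r,Y)$. A blue item $b$ that generates $Y$ emits $(\text{class},Y,X_b)$. The matches we seek correspond exactly to triples emitted by both colours, and one more sort finds them.

If $d\le s$, this already proves the theorem. Divide all splits into $d$ groups according to $(|X_z|+\alpha+\beta)\bmod d$. Each item has $O(d)$ splits per group. The two splits of a match fall in the same group, because for both of them $|X_z|+\alpha+\beta$ is the value of the match. Checking all groups takes $O(s(md+\sqrt n))$ time.

From now on assume $d>s$.

### 6.2 Choosing which splits to list

Put $k=\lfloor d/s\rfloor$. The *cell* of a split $(\alpha,\beta)$ is $(c_1,c_2)=(\lfloor\alpha/s\rfloor,\lfloor\beta/s\rfloor)$. A cell is determined by its *diagonal* $f=c_1-c_2$ and its *level* $t=\min(c_1,c_2)$. Splits have $|f|\le k$ and $t\le k$.

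Fix a diagonal. For any level $t\ge0$, with cell $(c_1,c_2)$, define the key
$$\kappa_t(z)=\bigl(\text{class of }z,\ X_z,\ \text{first }c_1s\text{ letters of }P_z,\ \text{last }c_2s\text{ letters of }Q_z\bigr).$$
If $P_z$ or $Q_z$ is too short, take all of it. Two facts are immediate:

- Equal keys at one level imply equal keys at all lower levels.
- Items with equal $\kappa_{t+1}$ generate the same strings by splits in the cell of level $t$.

**Lemma 11.** *Fix a colour and a diagonal. There is a procedure with $O(\log d)$ rounds, each taking $O(m+\sqrt n)$ time, that does the following. In each round it posts some items of this colour, each for one dyadic interval of levels, where all intervals of a round have the same length. At the end it gives each item of this colour one residual level. Moreover:*

1. *Items posted for the same interval $J$ have distinct keys $\kappa_{\min J}$.*
2. *For every item $z$ of this colour and every $t\le k$, some item $z'$ of this colour has $\kappa_{t+1}(z')=\kappa_{t+1}(z)$ and either has residual level $t$ or is posted for an interval containing $t$.*

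*Proof.* Every item holds a dyadic interval. Initially this is $[0,2^p)$, where $2^p$ is the least power of two greater than $k$.

In a round, write each held interval $J$ as its lower half $J^-$ and upper half $J^+$. Group the items that hold $J$ by $\kappa_{\min J^+}$, and choose one leader in each group. The leader is posted for $J^+$ and now holds $J^-$. The other items now hold $J^+$. A round needs only naming and sorting. After $p$ rounds each item holds a single level, which is its residual level.

Property 1 holds because each group has one leader.

For property 2, we maintain an invariant: some $z'$ with the required key either holds an interval containing $t$ or has been posted for one. Initially take $z'=z$. Suppose $z'$ holds $J\ni t$ at the start of a round. If $t\in J^+$, then $z'$ is posted for $J^+$ or goes on to hold it. If $t\in J^-$, replace $z'$ by the leader of its group. The leader goes on to hold $J^-$, and it has the same $\kappa_{t+1}$ because $t+1\le\min J^+$. ∎

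### 6.3 The algorithm

Apply Lemma 11 to both colours and all $2k+1$ diagonals. Then run the following two searches and return the best match found.

**Residual search.** On every diagonal, each item lists the splits in the cell of its residual level. Divide these splits into $s$ groups according to $(|X_z|+\alpha+\beta)\bmod s$. A cell contributes at most $s$ splits to a group, so an item has $O(ks)=O(d)$ splits per group. As before, the two splits of a match fall in the same group. Check each group as in Section 6.1.

**Posted search.** For each diagonal $f$ and each round of the red procedure, build one instance with at most $m$ items. For an interval $J$, let $(c_1^J,c_2^J)$ be the cell of level $\min J$ on diagonal $f$.

- Include each red item $r$ posted in this round, say for $J$. Its new class is
$$(\text{old class},\ J,\ \text{first }c_1^Js\text{ letters of }P_r,\ \text{last }c_2^Js\text{ letters of }Q_r).$$

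- For a blue item $b$, at most one cell $(c_1,c_2)$ on diagonal $f$ satisfies
$$(c_1+c_2)s\le|X_b|<(c_1+c_2+2)s.\tag{3}$$
If there is one, let $J$ be the dyadic interval of this round's length that contains its level. Include $b$ with the new class
$$(\text{old class},\ J,\ \text{first }c_1^Js\text{ letters of }X_b,\ \text{last }c_2^Js\text{ letters of }X_b).$$

By Lemma 11(1), this instance is injective. Solve it using Lemma 10. Do the same with the colours exchanged.

**Correctness.** Both searches return only matches of the original instance, since the new classes refine the old ones.

Take an optimal match $(r,b)$ and fix the split that each item uses. Suppose the split of $r$ has diagonal $f$ and level $t$. Replace $r$ by the item given by Lemma 11(2) for $f$ and $t$. The new item has the same class and the same string $X$, and it generates $X_b$ by the same split. Then replace $b$ in the same way, using the diagonal and level of its own split.

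We still have an optimal match with the same two splits. On the diagonal of its split, each item now either has the level of that split as its residual level, or is posted for an interval containing that level.

If both levels are residual, the residual search finds a match of this value. Otherwise, by symmetry, assume that $r$ is posted for an interval $J\ni t$. Its split has total length $|X_b|$, so its cell satisfies (3). In the instance for that diagonal and round, $b$ therefore receives the same interval $J$.

Since $\min J\le t$, the split takes at least $c_1^Js$ letters from $P_r$ and at least $c_2^Js$ letters from $Q_r$. So $r$ and $b$ receive the same new class, and the posted search finds a match of optimal value.

**Complexity.** The applications of Lemma 11 take $O(k\log d\,(m+\sqrt n))$ time. The residual search takes $O(s(md+\sqrt n))$ time. The posted search solves $O(k\log d)$ injective instances. As $d$ is polylogarithmic in $n$, the total is
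$$O^*\!\left(mds+\frac{md}{s}\sqrt{\log n}\right)+O(n^{2/3})=O^*(md\log^{1/4}n)+O(n^{2/3}).$$

The residual levels take $O(mk)$ space. The groups of splits and the injective instances are built and processed one at a time, so the space is $O(md+n)$. This proves Theorem 2(b) and completes the proof of Theorem 1. ∎
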